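\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Algebraic solutions of the Ernst equation]{Finite reflection groups and algebraic solutions of the Ernst equation}
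\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper classifies the solutions of the Ernst equation of stationary axisymmetric gravity that are algebraic functions of the Weyl coordinates and are regular on some interval of the axis. Each branch of the axis data defines a reflection. We prove that the solution is algebraic if and only if the axis data are algebraic and these reflections generate a finite group. The outcome is a Schwarz list: up to a M\"obius transformation, the branches of the axis data lie among the vertices of a regular polygon, an octahedron, a cuboctahedron or an icosidodecahedron. Every entry of the list is realized by asymptotically flat solutions, with any finite number of multipole moments prescribed. The multi-soliton solutions are the simplest case, while the icosahedral examples cannot be expressed by radicals.
\end{abstract}

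\maketitle

\section{Introduction}

The vacuum Einstein equations for a stationary axisymmetric spacetime reduce to a single equation for a complex function of the Weyl coordinates $(\rho,z)$, the Ernst equation \cite{Ernst}
\begin{equation}\label{eq:ernst}
(\E+\bar\E)\left(\E_{\rho\rho}+\rho^{-1}\E_\rho+\E_{zz}\right)=2\left(\E_\rho^2+\E_z^2\right).
\end{equation}
A solution that is regular on an interval of the axis $\rho=0$ is determined by its \textit{axis data} $e(z)=\E(0,z)$. Recovering $\E$ from $e$ amounts to solving a matrix Riemann--Hilbert problem \cite{HE}, and the result is in general transcendental.

Nevertheless, the most familiar solutions are algebraic. Those of Schwarzschild, Kerr, and Tomimatsu and Sato \cite{TS} are rational functions of two square roots $\sqrt{\rho^2+(z\pm c)^2}$. After Belinskii and Zakharov \cite{BZ} and Maison \cite{Maison} showed that \eqref{eq:ernst} is integrable, these were recognized as multi-soliton solutions. The method of Sibgatullin \cite{Sib} gives such a solution in closed form whenever $e$ is rational. Rational axis data and their analogues appear in several settings:
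\begin{enumerate}[(i)]
\item as exterior fields with adjustable multipole moments \cite{MR};
\item as the candidates for the equilibrium of two rotating black holes \cite{Hennig};
\item in Riemannian signature, in the construction of toric gravitational instantons \cite{DMT}.
\end{enumerate}
Their determinantal structure has been studied at length, see for instance \cite{Nagatomo} and the recent proof of Nakamura's conjecture by Melikyan and Pinzul \cite{MP}.

Much less is known when $e$ is not rational. The static Zipoy--Voorhees solutions, for which $e=((z-1)/(z+1))^\delta$, are algebraic for every rational $\delta$ \cite{Exact}. Cosgrove \cite{Cosgrove} extended the Tomimatsu--Sato family to non-integer $\delta$ by means of an equation equivalent to the sixth Painlev\'e equation, see also \cite{dSM}. Korotkin and Nicolai \cite{KN} obtained a large class of solutions from the Schlesinger system, which contains the solitons and the solutions in theta functions \cite{KM}. For the present state of the factorization method we refer to \cite{CC}. These works construct solutions. We know of no earlier criterion that decides which solutions of \eqref{eq:ernst} are algebraic.

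The same question for ordinary differential equations is classical. Schwarz \cite{Schwarz} answered it for the hypergeometric equation. Dubrovin and Mazzocco \cite{DM} answered it for a one-parameter family of sixth Painlev\'e equations, and Lisovyy and Tykhyy \cite{LT} for all parameter values.

We answer it here for the partial differential equation \eqref{eq:ernst}, assuming only regularity on some interval of the axis. Consider the M\"obius involution whose fixed points are $e(z)$ and $-\bar e(z)$. Theorem~\ref{thm:main} states that \textit{$\E$ is algebraic if and only if $e$ is algebraic and the branches of this involution generate a finite group}, and it lists the axis data for which this happens. Algebraic axis data therefore give a transcendental solution as a rule. The exceptions are governed by the root systems $I_2(m)$, $3A_1$, $A_3$ and $H_3$.

Our starting point is the known factorization problem for the axis data \cite{HE,BM,WM}. That different contours give different solutions was emphasized in \cite{ACCR}. We use contours that wind arbitrarily among the singularities of $e$, and we let their endpoints collide. Two ingredients come from \cite{DM}: local exponents are read as angles between mirrors, and finiteness is deduced from the positivity of a Gram matrix, an argument credited there to Vinberg. The sufficiency of a finite group is in the spirit of \cite{KN}. The main difficulty is its necessity. We do not assume that the solution is isomonodromic, so the angles between the mirrors are a priori functions of the spectral parameter. Moreover, $e$ may have any number of branch points, and none of them is allowed to move.

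Section~\ref{sec:fact} recalls the factorization problem and uses it to continue the solution. In Section~\ref{sec:coll} we introduce transversal pairs of arcs, and we show that the angles between the mirrors of an algebraic solution are constant. The classification is proved in Section~\ref{sec:class}. In Section~\ref{sec:ex} we apply it to the static solutions and to Cosgrove's family, and we construct asymptotically flat solutions of every type.

Our results concern the Ernst potential, and we do not discuss the quadratures that give the remaining metric functions. Solutions that are singular along the whole axis, and the Einstein--Maxwell equations, are not covered.

\section{Factorization of the axis data}\label{sec:fact}

The factorization problem below is standard \cite{HE,BM,WM,ACCR}. We include short proofs because we need it for arbitrary contours. A bar over an analytic function denotes conjugation of its Taylor coefficients at a real point.

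\begin{definition}
A solution of \eqref{eq:ernst} is \textit{regular} if, near some point $(0,z_0)$ with $z_0\in\R$, it is a convergent power series in $\rho^2$ and $z-z_0$ with $\re\E(0,z_0)>0$. It is \textit{algebraic} if $P(\rho,z,\E)=0$ for some non-zero complex polynomial $P$.
\end{definition}

Set $a=\E$, $b=-\bar\E$ and $\theta=\rho\,\partial_\rho$, and let $\rho,z$ be complex. Equation \eqref{eq:ernst} and its conjugate read
\begin{equation}\label{eq:ab}
\begin{aligned}
(a-b)(\theta^2a+\rho^2a_{zz})&=2\big((\theta a)^2+\rho^2a_z^2\big),\\
(b-a)(\theta^2b+\rho^2b_{zz})&=2\big((\theta b)^2+\rho^2b_z^2\big).
\end{aligned}
\end{equation}
Comparing powers of $\rho^2$ shows that a power series solution with $a\ne b$ on the axis is determined by its values there. Define
\begin{equation}\label{eq:N}
F=\begin{pmatrix}a&b\\1&1\end{pmatrix},\qquad
N=F\begin{pmatrix}1&0\\0&-1\end{pmatrix}F^{-1}
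=\frac1{a-b}\begin{pmatrix}a+b&-2ab\\2&-a-b\end{pmatrix}.
\end{equation}
As a M\"obius transformation, $N$ is the involution with fixed points $a$ and $b$. We have
\begin{equation}\label{eq:Omega}
\Omega:=F^{-1}dF=\frac1{a-b}\begin{pmatrix}da&db\\-da&-db\end{pmatrix},\qquad
dN\,N=2F\,\Omega^{o}F^{-1},
\end{equation}
where the superscripts $d$ and $o$ denote diagonal and off-diagonal parts. In the variables $\xi=z+i\rho$ and $\eta=z-i\rho$, it follows that \eqref{eq:ab} is equivalent to
\begin{equation}\label{eq:matrix}
\big((\xi-\eta)N_\xi N\big)_\eta+\big((\xi-\eta)N_\eta N\big)_\xi=0 .
\end{equation}

If $\E$ is algebraic then so is $e$, as one sees by setting $\rho=0$ in a relation $P=0$ with $P$ not divisible by $\rho$. \textit{From now on $\E$ is a regular solution with algebraic axis data.} We write $k$ for the argument of $e$ when it serves as a spectral parameter.

\begin{definition}\label{def:group}
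Let $n(k)$ be the value of $N$ at $\xi=\eta=k$. Let $L$ be the Galois closure of $\C(k,e,\bar e)$ over $\C(k)$, and $G$ its Galois group. We denote by
\[ \cR=\{\sigma n:\sigma\in G\}\subset\mathfrak{sl}_2(L) \]
the set of branches of $n$. The \textit{reflection group of the axis data} is the subgroup $\Gamma\subset GL_2(L)$ generated by $\cR$.
\end{definition}

Every $\alpha\in\cR$ satisfies $\alpha^2=I$ and $\det\alpha=-1$. Hence $\Gamma$ is finite if and only if its image $\bar\Gamma$ in $PGL_2(L)$ is finite. Let $B\subset\C$ be the finite set of branch points and poles of the elements of $\cR$, and put $X=\C\setminus B$. Moving $z_0$ slightly, we assume that $z_0\in X$. The group $G$ is the monodromy group of $n$ on $X$.

\begin{definition}
A \textit{marked arc} is a smooth simple arc $\gamma\subset X$ with distinct endpoints $\xi,\eta$, together with a branch $n_\gamma$ of $n$ on a neighbourhood of $\gamma$.
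\end{definition}

Given a marked arc, consider the double cover of the $k$-sphere by the $\mu$-sphere,
\begin{equation}\label{eq:mu}
\mu^2=\frac{k-\eta}{k-\xi},\qquad k=\frac{\xi\mu^2-\eta}{\mu^2-1}.
\end{equation}
The preimage of $\gamma$ is a Jordan curve, which we call the contour. It bounds two discs $D_\pm\ni\pm1$. They are exchanged by $\mu\mapsto-\mu$, and each projects bijectively onto $\PP^1\setminus\gamma$. We look for matrices $Y_\pm(\mu)$, holomorphic and invertible near the closed discs $\overline{D}_\pm$, such that
\begin{equation}\label{eq:RH}
Y_+=Y_-\,n_\gamma(k)\quad\text{on the contour},\qquad Y_+(1)=I .
\end{equation}
When they exist we put
\[ N_\gamma=Y_-(-1),\qquad \Psi(k)=Y_+(\mu)\quad\text{for }\mu\in D_+ . \]
To vary $(\xi,\eta)$ locally, we keep the contour fixed in the $\mu$-sphere. The dependence on parameters is then controlled by the following theorem.

\begin{thm}[Malgrange \cite{Malgrange}, see also {\cite[Proposition 4.1]{Milanov}}]\label{thm:malgrange}
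Consider a normalized factorization problem such as \eqref{eq:RH} on a fixed contour. Let its jump matrix be holomorphic and invertible near the contour, and depend holomorphically on a point of a connected complex manifold $T$. If the problem is solvable at one point of $T$, then it is solvable outside a proper analytic subset of $T$. The factors are holomorphic at the points where it is solvable, and meromorphic on $T$.
\end{thm}

\begin{prop}\label{prop:RH}
Suppose that \eqref{eq:RH} is solvable. Then the solution is unique, $\det Y_\pm=\pm1$, and
\begin{equation}\label{eq:sym}
Y_\mp(-\mu)=N_\gamma Y_\pm(\mu),\qquad N_\gamma^2=I .
\end{equation}
With derivatives taken at fixed $k$,
\begin{equation}\label{eq:lax}
\Psi_\xi=\tfrac12(1-\mu)\,(N_\gamma)_\xi N_\gamma\,\Psi,\qquad
\Psi_\eta=\tfrac12(1-\mu^{-1})\,(N_\gamma)_\eta N_\gamma\,\Psi,
\end{equation}
and $N_\gamma$ satisfies \eqref{eq:matrix}. If $\gamma$ is a short straight segment near $z_0$, marked with the original germ $n$, then \eqref{eq:RH} is solvable and $N_\gamma=N$.
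\end{prop}

\begin{proof}
Uniqueness and the values of the determinants follow from Liouville's theorem. Since $n_\gamma^2=I$, the pair $Y_\mp(-\mu)$ satisfies the same jump condition as $Y_\pm(\mu)$, and this gives \eqref{eq:sym}.

The matrices $(\partial_\xi Y_\pm)Y_\pm^{-1}$ agree on the contour. At fixed $k$ we have $\mu_\xi=\mu(\mu^2-1)/(2(\xi-\eta))$, so together they define a polynomial in $\mu$ of degree at most one. It vanishes at $\mu=1$ and equals $(N_\gamma)_\xi N_\gamma$ at $\mu=-1$. This is the first equation in \eqref{eq:lax}, and the second is obtained in the same way. The coefficient of $1/k$ in $\Psi_{\xi\eta}=\Psi_{\eta\xi}$ at $k=\infty$ is \eqref{eq:matrix}.

For a straight segment the contour is the imaginary axis. The jump matrix is then holomorphic in $(\xi,\eta)$ near $(z_0,z_0)$, and it is independent of $\mu$ when $\xi=\eta$. By Theorem~\ref{thm:malgrange}, $N_\gamma$ is holomorphic there, with $N_\gamma=n(z)$ at $\rho=0$. The substitution $\mu\mapsto1/\mu$ shows that $N_\gamma$ is even in $\rho$. It is traceless with square $I$, so it has the form \eqref{eq:N}, and $N_\gamma=N$ by uniqueness of the power series.
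\end{proof}

The same construction gives a regular solution for any axis data with $\re e>0$. Indeed, $(a,b)$ and $(-\bar b,-\bar a)$ have the same axis values, so $b=-\bar a$.

\begin{prop}\label{prop:cont}
Every marked arc $\gamma$ defines a meromorphic germ $N_\gamma$ at $(\xi,\eta)$, and this germ is a meromorphic continuation of $N$. The germ of $\Psi$, as a function of $(k,\xi,\eta)$, continues meromorphically along every path in the space of triples of distinct points of $X$.
\end{prop}

\begin{proof}
Relation \eqref{eq:RH} extends both factors to any thin annulus about the contour on which $n_\gamma$ is holomorphic. A small deformation of $\gamma$ with fixed endpoints therefore changes neither the solvability nor the factors. Thus, along a continuous family of marked arcs, the local families of problems agree on overlaps. By Theorem~\ref{thm:malgrange}, generic solvability propagates along the family, and the solutions continue one another.

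Any marked arc can be deformed to the segment of Proposition~\ref{prop:RH}: shrink it along itself, and then slide it along a path on which its branch returns to $n$. This proves the first statement. For the second, realize the given path by an isotopy of $\C$ that fixes $B$, and let the isotopy carry $\gamma$ along. The arc then never meets $k$, and $Y_+$ provides the continuation.
\end{proof}

\section{Transversal pairs of arcs and the angles between the mirrors}\label{sec:coll}

In this section we compute one monodromy matrix of $\Psi$ in two ways. The first uses the crossings of a loop with the arc $\gamma$, and the second uses the behaviour of the solution when $\xi$ and $\eta$ collide.

\begin{prop}\label{prop:cross}
Suppose that \eqref{eq:RH} is solvable for $\gamma$. Let $k$ run along a loop in $X\setminus\{\xi,\eta\}$ that crosses $\gamma$ transversally $h$ times. Let $\alpha_j$ be the branch $n_\gamma$ at the $j$-th crossing, continued along the rest of the loop. Then $\Psi$ is continued to $N_\gamma^{\,h}\,\Psi\,\alpha_h\cdots\alpha_1$.
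\end{prop}

\begin{proof}
At a crossing $\mu$ passes from $D_+$ to $D_-$. By \eqref{eq:RH} and \eqref{eq:sym}, the continuation of $Y_+(\mu)$ is $Y_-(\mu)n_\gamma=N_\gamma Y_+(-\mu)n_\gamma=N_\gamma\Psi n_\gamma$. Now iterate.
\end{proof}

The next proposition says that a solution with a Puiseux expansion at the axis behaves there like a Kasner solution.

\begin{prop}\label{prop:kasner}
Let $(a,b)$ be a solution of \eqref{eq:ab} that is holomorphic in $(\rho^{1/d},z)$ near $(0,z_1)$, for some integer $d\geq1$. Suppose that $a-b$ equals $\rho^\kappa$ times a non-vanishing holomorphic function of these variables, so that $\kappa\in\Q$ and $\kappa\ge0$. Then, as $\rho\to0$ and uniformly for $z$ near $z_1$,
\begin{equation}\label{eq:kasner}
\rho\,\Omega_\rho\to\frac\kappa2\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad \rho\,\Omega_z\to0,
\end{equation}
where $\Omega=\Omega_\rho\,d\rho+\Omega_z\,dz$.
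\end{prop}

\begin{proof}
The claim is clear if $\kappa=0$, so let $\kappa>0$. Put $u=a-b$, $v=a+b$, $P=\theta v/u$ and $Q=\rho v_z/u$. The sum and the difference of equations \eqref{eq:ab} give
\[ P^2+Q^2=(\theta^2+\rho^2\partial_z^2)\log u,\qquad \theta(P/u)+\rho\,\partial_z(Q/u)=0 . \]
By the first equation, $P^2+Q^2$ has positive order in $\rho$. Hence, if one of $P,Q$ has order $\nu\le0$, both have order $\nu$. In that case $\theta(P/u)$ has order exactly $\nu-\kappa$, because $\nu-\kappa\neq0$. But $\rho\,\partial_z(Q/u)$ has order at least $\nu-\kappa+1$, which contradicts the second equation. So $P\to0$ and $Q\to0$. Since $\theta u/u\to\kappa$ and $\rho u_z/u\to0$, the result follows from \eqref{eq:Omega}.
\end{proof}

We can now introduce the main notion of this section.

\begin{definition}\label{def:pair}
A \textit{transversal pair} $(\gamma,\beta)$ consists of a marked arc $\gamma$ and a smooth simple arc $\beta\subset X$ with the same endpoints, such that the arcs have finitely many common points and are tangent at none of them. Number these points $0,1,\dots,l$ in their order along $\gamma$, from $\xi$ to $\eta$. Let $n_j$ be the branch obtained by continuing $n_\gamma$ from the $j$-th point to a simply connected neighbourhood $U\subset X$ of $\beta$. If the points occur along $\beta$ in the order $0,j_1,\dots,j_{l-1},l$, we put
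\[ M(\gamma,\beta)=w\,n_l\,w^{-1}n_0,\qquad w=n_{j_1}\cdots n_{j_{l-1}} . \]
\end{definition}

\begin{prop}\label{prop:trace}
If $\E$ is algebraic, then for every transversal pair the function $\tr M(\gamma,\beta)$ is a constant of the form $2\cos\pi\kappa$ with $\kappa\in\Q$.
\end{prop}

\begin{proof}
Write $M=M(\gamma,\beta)$. A thin loop around $\beta$ crosses $\gamma$ near the points
\[ 0,\ j_1,\dots,j_{l-1},\ l,\ j_{l-1},\dots,j_1, \]
in this order. By Proposition~\ref{prop:cross}, $\Psi$ is continued to $\Psi M$ when $k$ runs along it.

The entries of $N$ are algebraic. By Puiseux's theorem we can choose $z_1\in U$ so that every branch of $(a,b)$ near $(0,z_1)$ satisfies the hypotheses of Proposition~\ref{prop:kasner}, after a constant M\"obius transformation that removes negative powers of $\rho$. Such a transformation conjugates $N$ and multiplies $\Psi$ on the left by a constant matrix, so it does not affect $M$.

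Apply to both arcs an isotopy, supported in $U$, that turns $\beta$ into the straight segment with endpoints $z\pm i\ep$. Here $z$ is near $z_1$ and $\ep>0$ is small. This changes neither the $n_j$ nor their order. By Proposition~\ref{prop:cont}, $N_\gamma$ is now one of the Puiseux branches, and it remains the same branch when we vary $z$ and decrease $\ep$. Let $\kappa$ be its exponent.

Keep $\rho=\ep$ fixed. The loop in which $k$ describes the circle $|k-z|=2\ep$ with $z$ fixed is homotopic, in the space of triples of distinct points, to the loop in which $z$ describes the circle $|z-k|=2\ep$ with $k$ fixed. The first of these is freely homotopic to the thin loop around $\beta$, up to orientation. By Proposition~\ref{prop:cont} and the monodromy theorem, $\tr M(k)$ is therefore the trace of the monodromy of the system \eqref{eq:lax} along the second loop. The orientation is immaterial because $\det M=1$.

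Put $\Phi=F^{-1}\Psi$. The matrix $F$ is single-valued along this loop. By \eqref{eq:Omega} and \eqref{eq:lax},
\[ \Phi_\xi=-(\Omega^d_\xi+\mu\,\Omega^o_\xi)\Phi,\qquad
\Phi_\eta=-(\Omega^d_\eta+\mu^{-1}\Omega^o_\eta)\Phi . \]
Let $R=\mu(k-\xi)$, so that $R^2=(k-z)^2+\rho^2$. Adding the two equations gives
\[ \Phi_z=-\Big(\Omega_z^d+\frac{k-z}{R}\,\Omega_z^o+\frac{\rho}{R}\,\Omega_\rho^o\Big)\Phi . \]
Substitute $\rho=\ep$ and $z=k+\ep\zeta$, with $|\zeta|=2$, and let $\ep\to0$. By \eqref{eq:kasner}, the coefficients converge uniformly to those of
\[ \Phi_\zeta=\pm\frac{\kappa}{2\sqrt{\zeta^2+1}}\,S\,\Phi,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
The monodromy of this system is $\exp(\pm\pi i\kappa S)$. Since $\tr M(k)$ does not depend on $\ep$, it equals $2\cos\pi\kappa$ for all $k$ near $z_1$, and hence identically.
\end{proof}

To interpret this result, equip $\mathfrak{sl}_2(L)$ with the form $\la x,y\ra=\tr(xy)$. Each $\alpha\in\cR$ has $\la\alpha,\alpha\ra=2$ and defines a reflection $s_\alpha$. From $xy+yx=\la x,y\ra I$ we obtain
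\begin{equation}\label{eq:refl}
s_\alpha(x):=x-\la\alpha,x\ra\alpha=-\alpha x\alpha^{-1}.
\end{equation}
Writing $s_j=s_{n_j}$, we can restate Proposition~\ref{prop:trace} as
\begin{equation}\label{eq:cos}
\la n_0,\;s_{j_1}\cdots s_{j_{l-1}}n_l\ra\in\{2\cos\pi\kappa:\kappa\in\Q\}.
\end{equation}
Let $\cO$ be the ring generated by the numbers on the right. It consists of totally real algebraic integers.

\begin{prop}\label{prop:gram}
If $\E$ is algebraic, then $\la\alpha,\alpha'\ra$ is a constant in $\cO$ for all $\alpha,\alpha'\in\cR$.
\end{prop}

\begin{proof}
We first show by induction on $l$ that $\la n_0,n_l\ra\in\cO$ for every transversal pair. The case $l=1$ is \eqref{eq:cos}. In general, the left side of \eqref{eq:cos} expands as
\[ \la n_0,n_l\ra+\sum(-1)^h\la n_0,n_{i_1}\ra\la n_{i_1},n_{i_2}\ra\cdots\la n_{i_h},n_l\ra, \]
where the sum runs over the non-empty subsequences $(i_1,\dots,i_h)$ of $(j_1,\dots,j_{l-1})$. Every factor in the sum is $\la n_i,n_j\ra$ with $i<j$ and $(i,j)\neq(0,l)$. The portions of $\gamma$ and $\beta$ between the points $i$ and $j$ form a transversal pair with fewer than $l+1$ common points, whose end branches are $n_i$ and $n_j$. So all these factors lie in $\cO$, and then so does $\la n_0,n_l\ra$.

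It remains to realize any two branches $\alpha,\alpha'$ as $n_0,n_l$. Take a short segment $\beta$ from $\xi$ to $\eta$. Choose a loop based at $\eta$, avoiding $\xi$, along which $\alpha$ is continued to $\alpha'$. Push $\eta$ around this loop by an isotopy that fixes $\xi$ and $B$. The image of $\beta$ is a simple arc $\gamma$, homotopic in $X$ to $\beta$ followed by the loop. Mark it with the branch $\alpha$ at $\xi$, and perturb it so that it is transversal to $\beta$. Then $n_0=\alpha$ and $n_l=\alpha'$.
\end{proof}

We also need one special case of \eqref{eq:cos}. Call an element of $G$ \textit{simple} if it is conjugate to the monodromy along a simple closed curve in $X$. A standard system of loops about the points of $B$ gives generators $\sigma_1,\dots,\sigma_s$ of $G$. All the $\sigma_i$ are simple, and so are the products $\sigma_i\sigma_j$ with $i\ne j$.

\begin{cor}\label{cor:spiral}
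If $\E$ is algebraic, $\sigma\in G$ is simple and $\alpha\in\cR$, then
\[ \la\alpha,\sigma^2\alpha\ra-\la\alpha,\sigma\alpha\ra^2\in\{2\cos\pi\kappa:\kappa\in\Q\}. \]
\end{cor}

\begin{proof}
The products $\la\alpha,\alpha'\ra$ are constants, hence invariant under $G$. We may therefore assume that $\sigma$ itself is the monodromy along a simple closed curve. In a thin annulus about this curve, let $\gamma$ be a spiral that makes two full turns, and let $\beta$ be the radial arc joining its endpoints. Then $l=2$, and we can mark $\gamma$ so that $n_j=\sigma^j\alpha$. The left side of \eqref{eq:cos} is $\la n_0,n_2\ra-\la n_0,n_1\ra\la n_1,n_2\ra$, and $\la n_1,n_2\ra=\la n_0,n_1\ra$.
\end{proof}

\section{Classification of algebraic solutions}\label{sec:class}

We first prove that $\E$ is algebraic exactly when $\Gamma$ is finite, and then we translate this condition into a list.

\begin{prop}\label{prop:nec}
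If $\E$ is algebraic, then $\Gamma$ is finite.
\end{prop}

\begin{proof}
Let $W\subset\mathfrak{sl}_2(L)$ be the $L$-span of $\cR$, and let $d=\dim W\le3$.

\textit{Step 1: the form is non-degenerate on $W$.} This is clear if $d=1$ or $d=3$. Suppose that $W$ is a degenerate plane. Its radical is spanned by a nilpotent matrix $x$, and $W=x^\perp$ consists of the traceless matrices that preserve the line $\ker x$. Since $W$ is stable under $G$, this line is defined over $\C(k)$. It is an eigenline of $n$, so one of the functions $e$ and $-\bar e$ is rational. Then both are rational, and $d=1$, a contradiction.

Let $K$ be the totally real number field generated by the constants $\la\alpha,\alpha'\ra$ of Proposition~\ref{prop:gram}. Choose a basis of $W$ inside $\cR$. Its Gram matrix is invertible over $K$, so every element of $\cR$ is a $K$-linear combination of this basis. The $K$-span $V$ of $\cR$ therefore has dimension $d$ and carries a non-degenerate $K$-valued form. The group $G$ and the reflections $s_\alpha$ act on $V$ by $K$-linear isometries.

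\textit{Step 2: for every embedding $K\to\R$, the form on $V_\R=V\otimes_K\R$ is positive definite.} Suppose it is not. Since $\la n,n\ra=2$, it is indefinite. As $G$ is finite, there is a $G$-invariant orthogonal decomposition $V_\R=V'\oplus V''$ into definite subspaces of opposite signs. We label them so that $\dim V'=1$, and then $\dim V''=d-1$ is $1$ or $2$. Write $n=n'+n''$. Both components are non-zero, because the orbit of $n$ spans $V_\R$. Hence
\[ \la n',n'\ra=2t,\qquad \la n'',n''\ra=2(1-t),\qquad t(1-t)<0 . \]
An element $\sigma\in G$ acts on $V'$ by a sign $\epsilon(\sigma)$. Let $\tilde\sigma$ be the restriction of $\epsilon(\sigma)\sigma$ to $V''$, so that $\sigma n=\epsilon(\sigma)(n'+\tilde\sigma n'')$. Since the orbit spans $V_\R$, the $\tilde\sigma$ form a group with at least $d$ elements.

If $d=2$, some $\tilde\sigma_i$ equals $-1$, which we regard as a rotation by $\pi$. If $d=3$, either some $\tilde\sigma_i$ is a non-trivial rotation, or two of them are distinct reflections and their product is a non-trivial rotation. In all cases there is a simple $\sigma$ for which $\tilde\sigma$ is a rotation by an angle with cosine $c\neq1$. Then
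\[ \la n,\sigma n\ra=\pm2\big(t+(1-t)c\big),\qquad \la n,\sigma^2n\ra=2\big(t+(1-t)(2c^2-1)\big), \]
and therefore
\begin{equation}\label{eq:neg}
\la n,\sigma^2n\ra-\la n,\sigma n\ra^2=-2+4t(1-t)(1-c)^2<-2 .
\end{equation}
By Corollary~\ref{cor:spiral}, the left side is a Galois conjugate of some $2\cos\pi\kappa$ with $\kappa\in\Q$, so it lies in $[-2,2]$. This is a contradiction.

\textit{Step 3: finiteness.} Let $\Lambda\subset V$ be the span of $\cR$ over the ring of integers of $K$. It is a free $\Z$-module of finite rank. By Proposition~\ref{prop:gram} it is stable under every $s_\alpha$, and by Step 2 the invariant form $\operatorname{Tr}_{K/\Q}\la\cdot,\cdot\ra$ is positive definite on it. Hence the $s_\alpha$ generate a finite group of transformations of $W$. They act trivially on $W^\perp$, and $\mathfrak{sl}_2(L)=W\oplus W^\perp$ by Step 1. By \eqref{eq:refl}, the adjoint image $\bar\Gamma$ of $\Gamma$ is finite.
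\end{proof}

For the converse we use the following standard fact \cite[\S4.6]{Szamuely}. If $K_1\subset\C$ is an algebraically closed subfield, then every finite cover of $\PP^1_\C$ whose branch points lie in $\PP^1(K_1)$ is obtained by base change from a cover of $\PP^1_{K_1}$.

\begin{prop}\label{prop:suf}
If $\Gamma$ is finite, then $\E$ is algebraic.
\end{prop}

\begin{proof}
Let $K_0\subset\C$ be a countable field that contains $B$ and is such that the entries of $n$ are algebraic over $K_0(k)$. Fix distinct $\xi,\eta$ near $z_0$, and let $K_1\subset\C$ be the algebraic closure of $K_0(\xi,\eta)$. We claim that the entries of $N(\xi,\eta)$ lie in $K_1$.

Let $Y_\pm$ solve \eqref{eq:RH} for the straight segment, and let $Z$ be the preimage of $B\cup\{\infty\}$ in the $\mu$-sphere. Then $\pm1\in Z\subset\PP^1(K_1)$. By \eqref{eq:RH}, both $Y_+$ and $Y_-$ continue holomorphically along every path that avoids $Z$, and each of their branches has locally the form $Y_\pm w$ with $w\in\Gamma$. There are finitely many such branches, and they have at most polynomial growth at $Z$. So the entries of $Y_\pm$ are algebraic functions of $\mu$, with no branch points or poles outside $Z$.

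We regard all these functions as germs at one point of the contour. Let $\cF_\pm$ be the field generated over $\C(\mu)$ by the entries of $Y_\pm$, and let $C_\pm$ be the corresponding cover of the $\mu$-sphere. Since $Y_\pm$ is single-valued near $\overline D_\pm$, this disc lifts to $C_\pm$. Let $\mathcal A$ be the field of germs that are algebraic over $K_1(\mu)$. It contains the entries of $n$, and it is linearly disjoint from $\C$ over $K_1$. By the fact recalled above, $\cF_\pm$ is generated by $\C$ and a subfield of $\mathcal A$.

Let $\tau$ be any automorphism of the field $\C$ that fixes $K_1$. Extend it to the compositum $\C\mathcal A$ by letting it act trivially on $\mathcal A$. It preserves $\cF_\pm$ and permutes the points of $C_\pm$. It fixes every point over $Z$, since these points are defined over $K_1$. It follows that $Y_\pm^\tau$ has no poles at the points that do not lie over $Z$. At a point over $Z$ where $Y_\pm$ is regular, $Y^\tau_\pm$ is also regular, and its value is the image under $\tau$ of the value of $Y_\pm$.

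Thus $Y_\pm^\tau$ is holomorphic near $\overline D_\pm$, has determinant $\pm1$, and satisfies
\[ Y_+^\tau=Y_-^\tau\,n,\qquad Y_+^\tau(1)=I . \]
By uniqueness $Y_\pm^\tau=Y_\pm$, and so $\tau$ fixes $N=Y_-(-1)$. The fixed field of $\operatorname{Aut}(\C/K_1)$ is $K_1$, which proves the claim.

Almost every $(\xi,\eta)$ near $(z_0,z_0)$ is algebraically independent over $K_0$. At each such point, the claim provides a non-zero polynomial $P$ over $K_0$ with $P(\xi,\eta,a(\xi,\eta))=0$. There are only countably many polynomials over $K_0$, so one of them works on a set of positive measure. Since $a=\E$ is holomorphic, that relation holds identically.
\end{proof}

\begin{definition}
A \textit{root configuration} is the set $\cP\subset\PP^1(\C)$ of vertices of one of the following figures, inscribed in the Riemann sphere and centred at its centre:
\[
\begin{array}{lcc}
\text{figure}&\text{number of vertices}&\text{root system}\\ \hline
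\text{regular $2m$-gon, } m\ge1&2m&I_2(m)\\
\text{regular octahedron}&6&3A_1\\
\text{cuboctahedron}&12&A_3\\
\text{icosidodecahedron}&30&H_3
\end{array}
\]
For $m=1$ the polygon is a pair of opposite points, and $I_2(1)=A_1$.
\end{definition}

Each of these sets is centrally symmetric, and is preserved by the half-turn about any diameter through a vertex. We can now state the classification. Let $\mathbb K$ denote the field of all algebraic functions of $z$.

\begin{thm}\label{thm:main}
Let $\E$ be any regular solution of the Ernst equation, and let $e(z)=\E(0,z)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\E$ is an algebraic function of $\rho$ and $z$.
\item $e$ is algebraic and the reflection group $\Gamma$ of the axis data is finite.
\item There are a root configuration $\cP$, two opposite vertices $v_\pm\in\cP$, and a M\"obius transformation $g\in PGL_2(\mathbb K)$ such that $g(\cP)$ is the zero set of a binary form with coefficients in $\C(z)$, and
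\[ e=g(v_+),\qquad -\bar e=g(v_-). \]
\end{enumerate}
\end{thm}

\begin{proof}
We saw in Section~\ref{sec:fact} that (i) forces $e$ to be algebraic. The equivalence of (i) and (ii) is then given by Propositions~\ref{prop:nec} and~\ref{prop:suf}. Note that a finite subset of $\PP^1(\mathbb K)$ is the zero set of a form over $\C(z)$ if and only if it is invariant under $\operatorname{Gal}(\mathbb K/\C(z))$.

Assume (ii). The field $\mathbb K$ is algebraically closed of characteristic zero, so by Klein's classification \cite{Klein} we have $\bar\Gamma=gH_0g^{-1}$, where $g\in PGL_2(\mathbb K)$ and $H_0$ is a finite group of rotations of the sphere. Since $\bar\Gamma$ is generated by involutions, it is of order $2$, dihedral, or isomorphic to the symmetric group $\mathfrak S_4$ or the alternating group $\mathfrak A_5$. The Galois group acts on $\bar\Gamma$ by automorphisms, and it is transitive on the image $\bar\cR$ of $\cR$, which generates $\bar\Gamma$. In each case we exhibit a Galois-invariant set of involutions that contains $\bar\cR$.
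\begin{itemize}
\item If $|\bar\Gamma|$ is $2$ or $4$, take $\bar\cR$ itself. It has one, two or three elements. The fixed points of the corresponding half-turns in $H_0$ form a $2$-gon, a square or an octahedron.
\item If $\bar\Gamma$ is dihedral of order $2m\geq6$, take the $m$ non-central involutions. They contain $\bar\cR$, for otherwise all the generators would be central. The fixed points form a regular $2m$-gon.
\item If $\bar\Gamma\cong\mathfrak S_4$, take the six transpositions. They are preserved by all automorphisms, and they contain $\bar\cR$ because the other involutions do not generate the group. The fixed points form a cuboctahedron.
\item If $\bar\Gamma\cong\mathfrak A_5$, take all fifteen involutions. The fixed points form an icosidodecahedron.
\end{itemize}
Let $\cP$ be this configuration. Then $g(\cP)$ is Galois-invariant. The fixed points $e$ and $-\bar e$ of $n$ are the images of the two ends of a diameter, and (iii) follows.

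Assume (iii). Then $e\in\mathbb K$. If $|\cP|=2$, the Galois group preserves the pair $\{e,-\bar e\}$, so $\cR\subset\{\pm n\}$ and $\Gamma$ is finite. Otherwise $|\cP|\geq4$, and the M\"obius transformations that preserve $\cP$ form a finite subgroup $H\subset PGL_2(\C)$. It contains the half-turn $h$ that fixes $v_\pm$, and $n=ghg^{-1}$ in $PGL_2(\mathbb K)$. For every Galois automorphism $\sigma$, the transformation $g^{-1}\sigma(g)$ permutes $\cP$, so it belongs to $H$. Hence $\sigma n\in gHg^{-1}$, and $\bar\Gamma$ is finite.
\end{proof}

\begin{cor}
If a regular solution is algebraic, then the Galois group $G$ of its axis data is cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. Unless $\bar\Gamma$ is dihedral, $e$ has degree at most $30$ over $\C(z)$.
\end{cor}

\begin{proof}
All conjugates of $e$ and $-\bar e$ lie in $g(\cP)$, which gives the bound on the degree. If $|\cP|=2$ then $|G|\le2$. Otherwise, the last part of the proof above shows that the Galois group acts on $g(\cP)$ through a subgroup of $H$, and $G$ is a quotient of that subgroup.
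\end{proof}

\begin{remark}
Rational axis data, which give the multi-soliton solutions, fall under the first entry of the list with $m=1$. So do the data for which $\operatorname{Im}e$ and $(\re e)^2$ are rational.
\end{remark}

\section{Examples and solutions of polyhedral type}\label{sec:ex}

We first test the criterion on two known families, and then we show that no entry can be removed from the list.

\begin{example}\label{ex:static}
For a static solution $e$ is real, and
\[ n=\begin{pmatrix}0&e\\1/e&0\end{pmatrix},\qquad n\cdot\sigma n=\begin{pmatrix}e/\sigma e&0\\0&\sigma e/e\end{pmatrix}. \]
The group $\Gamma$ is finite exactly when all the ratios $\sigma e/e$ are roots of unity. Hence a regular static solution is algebraic if and only if some positive power of $e$ is rational.
\end{example}

\begin{example}
Let $\delta\ne0$ be real, and let $p>0$ and $q$ be real with $p^2+q^2=1$. Consider the axis data on $z>1$ defined by
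\[ \frac{1+e}{1-e}=p\,\frac{1+y}{1-y}-iq,\qquad y=\Big(\frac{z-1}{z+1}\Big)^{\delta}. \]
They give the Tomimatsu--Sato solutions for positive integer $\delta$, and their extension to real $\delta$ is the subject of \cite{Cosgrove}. We claim that \textit{the solution is algebraic if and only if $\delta\in\Z$, or $q=0$ and $\delta\in\Q$}.

In these cases $e$ or a power of $e$ is rational, and the solution is algebraic by Theorem~\ref{thm:main} and Example~\ref{ex:static}. Conversely, $e$ is algebraic only if $\delta\in\Q$. A constant M\"obius transformation takes $(e,-\bar e)$ to $((p+iq)y,-(p-iq)y)$, and so $n$ is conjugate to
\[ \frac1p\begin{pmatrix}iq&y\\1/y&-iq\end{pmatrix}. \]
If $\sigma$ is the monodromy about $z=1$, then $\la n,\sigma^jn\ra=2(\cos2\pi j\delta-q^2)/p^2$. The identity in \eqref{eq:neg} applies with $t=-q^2/p^2$ and $c=\cos2\pi\delta$. It contradicts Corollary~\ref{cor:spiral} unless $q=0$ or $\delta\in\Z$.
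\end{example}

To construct solutions of the remaining types we need to know how they behave at infinity. Put $r=\sqrt{\rho^2+z^2}$.

\begin{prop}\label{prop:flat}
Suppose that $e$ is holomorphic at $z=\infty$ with $e(\infty)=1$. Then the solution with these axis data for large positive $z$ extends analytically to all real $(\rho,z)$ with $\rho\geq0$ and $r$ large, and $\E=1+O(1/r)$.
\end{prop}

\begin{proof}
Write $\xi=r\omega$ and $\eta=r/\omega$, where $\omega=\exp(i\varphi)$ and $0\le\varphi\le\pi$. The variables $k'=1/k$, $\xi'=1/\xi$, $\eta'=1/\eta$ and $\mu'=\omega\mu$ also satisfy \eqref{eq:mu}. Solve \eqref{eq:RH} in the primed variables, for the straight segment and the jump matrix $n(1/k')$. As in Proposition~\ref{prop:RH}, the factors $Y'_\pm$ are holomorphic in $(\xi',\eta')$ near the origin. On the half-planes $\pm\re\mu'\geq0$ they satisfy
\[ Y'_+=I+O(1/r),\qquad Y'_-=n(\infty)+O(1/r). \]
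For $\varphi<\pi/2$ they solve the unprimed problem up to normalization, so
\[ N=Y'_+(\omega)^{-1}\,Y'_-(-\omega). \]
The points $\mu'=\pm\omega$ lie over $k=\infty$. By the jump relation, this expression is continued to $\varphi\geq\pi/2$ by replacing $Y'_\pm$ with $Y'_\mp n(\infty)$. In both ranges $N=n(\infty)+O(1/r)$, which proves the claim.
\end{proof}

Place each root configuration $\cP$ so that $\pm i$ are opposite vertices, and so that the following real rational function $J$ generates the invariants of a rotation group $H$ acting transitively on $\cP$, see \cite{Klein}:
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{lcc}
\cP&|H|&J(w)\\ \hline
\text{$2m$-gon}&4m&w^{2m}+w^{-2m}\\
\text{octahedron}&24&\dfrac{(w^8+14w^4+1)^3}{w^4(w^4-1)^4}\\
\text{cuboctahedron}&24&\dfrac{(w^8-14w^4+1)^3}{w^4(w^4+1)^4}\\
\text{icosidodecahedron}&60&\dfrac{(w^{20}-228w^{15}+494w^{10}+228w^5+1)^3}{w^5(w^{10}+11w^5-1)^5}
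\end{array}
\]
In the four cases, $\cP$ is the $H$-orbit of $i$. For instance, in the last case it is the zero set of
\[ w^{30}+522w^{25}-10005w^{20}-10005w^{10}-522w^5+1 . \]
Choose a real $w_0$ that is neither a pole nor a critical point of $J$. Changing the sign of $J$ if necessary, assume that $J'(w_0)>0$. Define a real algebraic function $w(z)$ near $z=\infty$ by
\[ J(w)=J(w_0)+1/z,\qquad w(\infty)=w_0 . \]
For real polynomials $R_1\neq0$ and $R_2$ in $1/z$, put
\begin{equation}\label{eq:g}
g(v)=-iR_1\left(\frac1{(w-v)J'(w)}+\frac{J''(w)}{2J'(w)^2}\right)+iR_2,\qquad e=g(i).
\end{equation}

\begin{thm}\label{thm:exist}
Let $\cP$ be a root configuration and let $e_1,\dots,e_l\in\C$. One can choose $R_1,R_2$ so that the axis data \eqref{eq:g} satisfy
\[ e=1+e_1z^{-1}+\dots+e_lz^{-l}+O(z^{-l-1}). \]
The corresponding solution is algebraic, it is analytic for large $r$, and $\E=1+O(1/r)$. Its axis data have degree exactly $|\cP|$ over $\C(z)$. If $\cP$ is the icosidodecahedron, then $\E$ cannot be expressed by radicals over $\C(\rho,z)$.
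\end{thm}

\begin{proof}
For real $z$ we have
\[ -\bar e=g(-i),\qquad \re e=\frac{R_1}{(1+w^2)J'(w)} . \]
The real part of the prescribed expansion can therefore be matched by a choice of $R_1$, and then the imaginary part by a choice of $R_2$. Proposition~\ref{prop:flat} gives the behaviour at infinity.

The bracket in \eqref{eq:g} is the derivative with respect to $J$ of $\log\big((w-v)\sqrt{J'(w)}\big)$. For $h\in H$ we have
\[ \big(h(w)-h(v)\big)^2=h'(w)h'(v)(w-v)^2,\qquad J'(h(w))\,h'(w)=J'(w). \]
So the bracket is unchanged when $(w,v)$ is replaced by $(h(w),h(v))$. The extension $\C(w)/\C(z)$ is Galois with group $H$, and it follows that $H$ permutes the distinct functions $g(v)$, $v\in\cP$, transitively. Thus condition (iii) of Theorem~\ref{thm:main} holds, and $e$ has degree $|\cP|$.

For the icosidodecahedron, $H\cong\mathfrak A_5$ acts faithfully on $\cP$, so the Galois group of $e$ is $\mathfrak A_5$. Suppose that $\E$ lies in a solvable Galois extension of $\C(\rho,z)$. The order of vanishing at $\rho=0$ is a valuation on $\C(\rho,z,\E)$, for which $\E$ has residue $e$. Extend it to the Galois extension. The residue field is a Galois extension of $\C(z)$ that contains $e$. Its group is a quotient of the decomposition group, and is therefore solvable. This is a contradiction.
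\end{proof}

Each multipole moment of an asymptotically flat solution is determined by finitely many of the coefficients $e_j$, through triangular relations, and $e_1$ is minus twice the mass \cite{FHP}. Theorem~\ref{thm:exist} thus provides algebraic solutions of every type that share any finite number of multipole moments with a given solution, for example with that of Kerr. The multi-soliton solutions are built from square roots, so the icosahedral solutions are not among them.

\begin{thebibliography}{99}

\bibitem{ACCR}
P.~Aniceto, M.~C. C\^amara, G.~L. Cardoso, and M.~Rossell\'o, \emph{Weyl metrics and Wiener--Hopf factorization}, arXiv:1910.10632.

\bibitem{BZ}
V.~A. Belinskii and V.~E. Zakharov, \emph{Stationary gravitational solitons with axial symmetry}, Sov. Phys. JETP \textbf{50} (1979), 1--9.

\bibitem{BM}
P.~Breitenlohner and D.~Maison, \emph{On the Geroch group}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 215--246.

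\bibitem{CC}
M.~C. C\^amara and G.~L. Cardoso, \emph{Solving gravitational field equations by Wiener--Hopf matrix factorisation, and beyond}, arXiv:2603.16847.

\bibitem{Cosgrove}
C.~M. Cosgrove, \emph{New family of exact stationary axisymmetric gravitational fields generalising the Tomimatsu--Sato solutions}, J. Phys. A \textbf{10} (1977), 1481--1524.

\bibitem{dSM}
A.~de Medeiros da Silva and A.~R. Melikyan, \emph{Painlev\'e VI and orthogonal polynomials with discontinuous weights in stationary axisymmetric gravity}, arXiv:2611.36667.

\bibitem{DM}
B.~Dubrovin and M.~Mazzocco, \emph{Monodromy of certain Painlev\'e-VI transcendents and reflection groups}, Invent. Math. \textbf{141} (2000), 55--147.

\bibitem{DMT}
M.~Dunajski, L.~Mason, and P.~Tod, \emph{The twistor construction of toric gravitational instantons}, arXiv:2610.41867.

\bibitem{Ernst}
F.~J. Ernst, \emph{New formulation of the axially symmetric gravitational field problem}, Phys. Rev. \textbf{167} (1968), 1175--1178.

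\bibitem{FHP}
G.~Fodor, C.~Hoenselaers, and Z.~Perj\'es, \emph{Multipole moments of axisymmetric systems in relativity}, J. Math. Phys. \textbf{30} (1989), 2252--2257.

\bibitem{HE}
I.~Hauser and F.~J. Ernst, \emph{Proof of a Geroch conjecture}, J. Math. Phys. \textbf{22} (1981), 1051--1063.

\bibitem{Hennig}
J.~Hennig, \emph{On the balance problem for two rotating and charged black holes}, arXiv:1906.04847.

\bibitem{Klein}
F.~Klein, \emph{Lectures on the icosahedron and the solution of equations of the fifth degree}, Dover, New York, 1956.

\bibitem{KM}
D.~A. Korotkin and V.~B. Matveev, \emph{Solutions of Schlesinger system and Ernst equation in terms of theta-functions}, arXiv:gr-qc/9810041.

\bibitem{KN}
D.~Korotkin and H.~Nicolai, \emph{Separation of variables and Hamiltonian formulation for the Ernst equation}, Phys. Rev. Lett. \textbf{74} (1995), 1272--1275.

\bibitem{LT}
O.~Lisovyy and Y.~Tykhyy, \emph{Algebraic solutions of the sixth Painlev\'e equation}, J. Geom. Phys. \textbf{85} (2014), 124--163.

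\bibitem{Maison}
D.~Maison, \emph{Are the stationary, axially symmetric Einstein equations completely integrable?}, Phys. Rev. Lett. \textbf{41} (1978), 521--522.

\bibitem{Malgrange}
B.~Malgrange, \emph{Sur les d\'eformations isomonodromiques. I. Singularit\'es r\'eguli\`eres}, Progr. Math., vol.~37, Birkh\"auser, Boston, 1983, pp.~401--426.

\bibitem{MR}
V.~S. Manko and E.~Ruiz, \emph{Extended multi-soliton solutions of the Einstein field equations}, Classical Quantum Gravity \textbf{15} (1998), 2007--2016.

\bibitem{MP}
A.~R. Melikyan and A.~Pinzul, \emph{A proof of Nakamura's conjecture}, arXiv:2611.19558.

\bibitem{Milanov}
T.~Milanov, \emph{Lectures on Painlev\'e property for semi-simple Frobenius manifolds}, arXiv:1702.06630.

\bibitem{Nagatomo}
K.~Nagatomo, \emph{Rational solutions of the Ernst equation}, Adv. Stud. Pure Math. \textbf{22} (1993), 189--196.

\bibitem{Schwarz}
H.~A. Schwarz, \emph{Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt}, J. Reine Angew. Math. \textbf{75} (1873), 292--335.

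\bibitem{Sib}
N.~R. Sibgatullin, \emph{Oscillations and waves in strong gravitational and electromagnetic fields}, Springer, Berlin, 1991.

\bibitem{Exact}
H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers, and E.~Herlt, \emph{Exact solutions of Einstein's field equations}, 2nd ed., Cambridge University Press, 2003.

\bibitem{Szamuely}
T.~Szamuely, \emph{Galois groups and fundamental groups}, Cambridge University Press, 2009.

\bibitem{TS}
A.~Tomimatsu and H.~Sato, \emph{New series of exact solutions for gravitational fields of spinning masses}, Progr. Theoret. Phys. \textbf{50} (1973), 95--110.

\bibitem{WM}
N.~M.~J. Woodhouse and L.~J. Mason, \emph{The Geroch group and non-Hausdorff twistor spaces}, Nonlinearity \textbf{1} (1988), 73--114.

\end{thebibliography}

\end{document}
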